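\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}
\numberwithin{equation}{section}
\newcommand{\Pp}{\mathcal P}
\newcommand{\Rr}{\mathcal R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}

\begin{document}

\title{Short constructions of infinite Sidon sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of Cilleruelo's theorem that there is an explicit infinite Sidon sequence $A$ with $A(x)=x^{\sqrt2-1+o(1)}$. The deletion step is reduced to bounding the size of one integer at each level.

A second construction defines each term by two congruences, with no blocks of digits. It is also deterministic, and it gives a Sidon sequence $B$ with $B(x)\gg x^{\sqrt2-1}/\log^3x$.
\end{abstract}

\maketitle

\section{Introduction}

The problem of finding dense infinite sequences with distinct pairwise sums was put to Erd\H os by Sidon in 1932. A sequence $A$ of positive integers is a \emph{Sidon sequence} if $a+b=a'+b'$, with all four terms in $A$, forces $\{a,b\}=\{a',b'\}$. We write $A(x)$ for the number of its terms up to $x$. Taking each term as small as possible gives $A(x)\gg x^{1/3}$, while Erd\H os conjectured that every exponent below $1/2$ can be reached.

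Ajtai, Koml\'os and Szemer\'edi \cite{AKS} gained a factor $(\log x)^{1/3}$. Ruzsa \cite{Ru} then reached the exponent $\sqrt2-1$, which is still the record (see \cite{BR}). He rearranged blocks of binary digits of $\alpha\log p$, for primes $p$ and a random real number $\alpha$, and deleted some terms. Maldonado \cite{Ma} wrote out a variant with Gaussian primes. Cilleruelo \cite{Ci} obtained the same exponent explicitly, taking as digits the discrete logarithms of $p$ to many moduli. His proof is the simplest that we have found in the literature. The later version of his construction in \cite{Pi} needs no deletion, but has exponent $0.35$.

The discrete construction rests on a finite fact: two products of two primes that are smaller than $Q$ and congruent modulo $Q$ have the same factors. This excludes repeated sums between terms of comparable size. The work lies in the deletion, which deals with terms of very different sizes. Our purpose is to simplify that step in the main result of \cite{Ci}, which is Theorem 1.2 there. We include its accompanying claim about efficiency.

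\begin{thm}\label{main}
The explicit sequence $A$ defined by \eqref{ap} is an infinite Sidon sequence with
$$A(x)=x^{\sqrt2-1+o(1)}.$$
Its terms up to $x$ can be listed in $x^{\sqrt2-1+o(1)}$ bit operations.
\end{thm}

The encoding by discrete logarithms and the identity behind \eqref{uv} are Cilleruelo's, so this proof is a simplification of his method and not a new method. In \cite{Ci} the deleted primes are the divisors of a three-parameter family, in which one parameter runs over the primes of a lower level. To count them, one shows that no member of the family has two prime factors in the current level, estimates a weighted sum over the lower levels, and compares the resulting constant with the one in the prime number theorem.

We need none of these three steps. We forget the prime parameter, which leaves only differences of two multiples, and we enlarge the moduli slightly. The primes deleted at level $k$ are then the divisors of one integer $D_k$, and it suffices that $D_k$ has at most $\log_2D_k$ prime factors. The only facts used about the distribution of primes are Bertrand's postulate and Chebyshev's bound $\pi(y)\gg y/\log y$. Section 2 contains the whole proof. We do not consider the $B_h$ sequences of \cite{Ci}.

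The last section, which is independent of Section 2, shows that the blocks of digits, the auxiliary primes and the identity can be dispensed with as well. There each term is an integer congruent, modulo a power of $3$, to a fixed multiple of the $3$-adic logarithm of a prime.

\begin{thm}\label{alt}
The sequence $B$ constructed in Section 3 is an infinite Sidon sequence with
$$\frac{x^{\sqrt2-1}}{\log^3x}\ll B(x)\ll x^{\sqrt2-1}$$
for large $x$. A deterministic algorithm lists its terms up to $x$ in $x^{O(1)}$ operations.
\end{thm}

The estimates in \cite{Ci,Ma}, like those in Section 2, lose a factor $e^{O(\sqrt{\log x})}$, and we have not seen a bound that loses only a power of $\log x$. The price is that the multiplier is found by a greedy rule instead of a formula, so the algorithm is slower.

Throughout, $\sigma=1+\sqrt2$, so that $1/\sigma=\sqrt2-1$.

\section{The construction}

We use mixed bases. Given integers $b_1,b_2,\ldots\ge2$, every nonnegative integer has a unique expansion $\sum_j d_j\,b_1\cdots b_{j-1}$ with digits $0\le d_j<b_j$.

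\subsection{Construction of the sequence $A$}
For $j\ge1$, let $q_j$ be the least prime greater than $2^{\lceil2\sigma j\rceil}$. Put $Q_0=1$ and $Q_k=q_1\cdots q_k$. Bertrand's postulate gives $4^{\sigma j}<q_j<4^{\sigma j+1}$, so the $q_j$ are distinct and
\begin{equation}\label{Q}
2^{\sigma k^2+2k}<Q_k<2^{\sigma k^2+5k}\qquad(k\ge1).
\end{equation}
Let $D_k=Q_k\prod|u-v|$, where the product is over all triples of integers $(l,u,v)$ with $1\le l\le k$ and
\begin{equation}\label{triples}
Q_l\mid u,\qquad \frac{Q_k}{Q_l}\,\Big|\, v,\qquad 0<|u|,|v|<2^{k^2+l^2},\qquad u\ne v.
\end{equation}
The primes of \emph{level} $k$ are
$$\Pp_k=\{p\text{ prime}:\ 2^{(k-1)^2}<p\le2^{k^2},\ p\nmid D_k\}.$$

Let $g_j$ be the least primitive root modulo $q_j$. For $p\in\Pp_k$ and $j\le k$ we have $p\ne q_j$, so there is a unique $x_j(p)\in\{0,\dots,q_j-2\}$ with $g_j^{x_j(p)}\equiv p\pmod{q_j}$. The sequence $A$ consists of the numbers
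\begin{equation}\label{ap}
a_p=\sum_{j=1}^k\bigl(3x_j(p)+1\bigr)\,6^{j-1}Q_{j-1}\qquad(k\ge1,\ p\in\Pp_k).
\end{equation}
Thus in the base $6q_1,6q_2,\dots$ the number $a_p$ has $k$ digits. Each is congruent to $1$ modulo $3$ and is less than half of its base.

\subsection{Properties of the sequence $A$}

\begin{prop}\label{growth}
The numbers $a_p$ are distinct, and $A(x)=x^{\sqrt2-1+o(1)}$.
\end{prop}

\begin{proof}
The digits of $a_p$ determine $k$ and $p\bmod Q_k$. Since $p<Q_k$, they determine $p$.

Fix $l\le k$ and put $H=2^{k^2+l^2}$. If \eqref{triples} has a solution, then $2^{\sigma l^2}<Q_l<H$. This gives $2l^2<\sqrt2\,k^2$, that is, $H^2<2^{(1+\sigma)k^2}$. By \eqref{Q}, the number of solutions $(u,v)$ is therefore at most
$$\frac{2H}{Q_l}\cdot\frac{2H}{Q_k/Q_l}=\frac{4H^2}{Q_k}<4\cdot2^{k^2-2k}.$$
There are $k$ values of $l$, and always $|u-v|<2^{2k^2+1}$. Hence $\log_2D_k\ll k^32^{k^2-2k}$, and for large $k$ Chebyshev's bound gives
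$$|\Pp_k|\ge\pi(2^{k^2})-2^{(k-1)^2}-\log_2D_k\gg 2^{k^2}/k^2.$$

Given $x$, choose $k$ with $6^kQ_k\le x<6^{k+1}Q_{k+1}$. The terms of level $k$ are smaller than $x$ and those of level at least $k+2$ are larger, so $|\Pp_k|\le A(x)\le2^{(k+1)^2}$. Thus $A(x)=2^{k^2+O(k)}$, while $x=2^{\sigma k^2+O(k)}$ by \eqref{Q}.
\end{proof}

\begin{prop}\label{sidon}
If $a_p+a_r=a_{p'}+a_{r'}$, then $\{p,r\}=\{p',r'\}$.
\end{prop}

\begin{proof}
Adding two terms of $A$ produces no carries. So the $j$th digit of the sum, reduced modulo $3$, is the number of summands of level at least $j$. The two sides therefore have the same levels, and we may assume that $p,p'\in\Pp_k$ and $r,r'\in\Pp_l$ with $l\le k$.

For $j\le l$ the digits give $x_j(p)+x_j(r)=x_j(p')+x_j(r')$, so $q_j\mid pr-p'r'$. For $l<j\le k$ they give $x_j(p)=x_j(p')$, so $q_j\mid p-p'$. Put
\begin{equation}\label{uv}
u=pr-p'r',\qquad v=pr'-p'r',\qquad\text{so that}\qquad u-v=p(r-r').
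\end{equation}
Then $Q_l$ divides $u$, $Q_k/Q_l$ divides $v$, and $|u|,|v|<2^{k^2+l^2}$.

Suppose that $\{p,r\}\ne\{p',r'\}$. Then $u\ne0$ by unique factorization. Since distinct primes give distinct terms, we also have $p\ne p'$ and $r\ne r'$, so $v\ne0$ and $u\ne v$. Thus $(l,u,v)$ satisfies \eqref{triples}, and $p\mid u-v\mid D_k$. This contradicts $p\in\Pp_k$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Propositions \ref{growth} and \ref{sidon} prove the first assertion.

For the second, the count above shows that $D_k$ is a product of $O(2^{k^2})$ listed factors, each with $O(k^2)$ bits. Product and remainder trees multiply a list of integers, and reduce one integer modulo a list of others, in $n(\log n)^{O(1)}$ bit operations when the input has $n$ bits \cite[Chapter 10]{GG}. Together with the sieve of Eratosthenes, they find $\Pp_k$ in $2^{k^2+O(k)}$ operations. Each $a_p$ then costs $2^{O(k)}$ operations by direct search. Only levels with $2^{k^2}\le x^{\sqrt2-1+o(1)}$ are needed to list the terms up to $x$. \qed

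\section{An alternative construction}

Here we follow Ruzsa's plan \cite{Ru} of averaging over a multiplier $\alpha$, with the $3$-adic logarithm in place of the real one. Truncating a $3$-adic number is reduction modulo a power of $3$. This respects addition, so no digits have to be separated or rearranged.

Recall that $y\mapsto4^y$ is an isomorphism from the $3$-adic integers $\Z_3$ onto the multiplicative group $1+3\Z_3$, and that
\begin{equation}\label{iso}
y\equiv y'\pmod{3^m}\quad\Longleftrightarrow\quad4^y\equiv4^{y'}\pmod{3^{m+1}}.
\end{equation}
For a prime $p>3$, let $\tilde p$ be whichever of $\pm p$ is congruent to $1$ modulo $3$, and define $\lambda(p)\in\Z_3$ by $4^{\lambda(p)}=\tilde p$.

\subsection{Construction of the sequence $B_\alpha$}
For $k\ge1$ put
$$s_k=\lfloor\log_2k\rfloor,\qquad m_k=\lceil\sigma k\rceil+s_k,\qquad T_k=2^{2s_k+1},\qquad X_k=3^{m_k}T_k.$$
Then $T_k\mid T_{k+1}$ and $X_{k+1}\ge9X_k$. Let $C_k$ be the residue class of $2^{s_k}(2k+1)$ modulo $T_k$. These classes, a form of Elias's prefix code \cite{El}, are pairwise disjoint. Indeed, an element of $C_k$ determines $s_k$, which is its $2$-adic valuation, then $k\bmod2^{s_k}$, and hence $k$.

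For $k\ge2$ let $\Rr_k$ be the set of primes in $(3^{k-1},3^k]$. It is nonempty, and $|\Rr_k|\gg3^k/k$ by Chebyshev's estimates. Given $\alpha\in1+3\Z_3$ and $p\in\Rr_k$, let $b_p$ be the unique integer such that
$$X_k\le b_p<2X_k,\qquad b_p\in C_k,\qquad b_p\equiv\alpha\lambda(p)\pmod{3^{m_k}}.$$
For distinct $p,p'\in\Rr_k$ we have $0<|\tilde p-\tilde p'|<3^{k+1}$. By \eqref{iso},
\begin{equation}\label{theta}
\theta_{p,p'}:=\frac{\lambda(p)-\lambda(p')}{T_k}\in\Z_3\quad\text{is not divisible by }3^k.
\end{equation}
In particular, the numbers $b_p$ are distinct.

A \emph{candidate} of level $k$ is a triple $(p,p',l)$, with distinct $p,p'\in\Rr_k$, of one of the following two kinds:
\begin{enumerate}
\item[i)] $l=\lceil k/2\rceil$;
\item[ii)] $\lceil k/2\rceil<l\le k$, and $\tilde p\tilde r-\tilde p'\tilde r'$ is a nonzero multiple of $3^{m_l+1}$ for some $r,r'\in\Rr_l$.
\end{enumerate}
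The candidates do not depend on $\alpha$. A candidate is \emph{active} if the least nonnegative residue of $\alpha\theta_{p,p'}$ modulo $3^{m_k}$ is less than $3^{m_l}$. Let $B_\alpha$ consist of the numbers $b_p$ such that $p$ is not the first entry of an active candidate.

\subsection{Properties of the sequence $B_\alpha$}

\begin{prop}\label{sidonB}
For every $\alpha\in1+3\Z_3$, $B_\alpha$ is a Sidon sequence.
\end{prop}

\begin{proof}
Suppose that $b_p+b_r=b_{p'}+b_{r'}$ with $\{p,r\}\ne\{p',r'\}$. Let $b_p$ be the largest term, with $p\in\Rr_k$. Terms of lower level are less than $X_k/2$, so we may assume that $p'\in\Rr_k$. Necessarily $p'\ne p$. Now $b_r\equiv b_{r'}\pmod{T_k}$. If $r\in\Rr_l$, then $T_l\mid T_k$ gives $b_{r'}\in C_l$, so $r'\in\Rr_l$ too.

Reduce the equation modulo $3^{m_l}$ and cancel $\alpha$. By \eqref{iso}, $3^{m_l+1}$ divides $\tilde p\tilde r-\tilde p'\tilde r'$, which is nonzero by unique factorization. Moreover, the integer
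$$\frac{b_p-b_{p'}}{T_k}=\frac{b_{r'}-b_r}{T_k}$$
lies in $[0,3^{m_l})$ and is congruent to $\alpha\theta_{p,p'}$ modulo $3^{m_k}$. Hence $(p,p',\max\{l,\lceil k/2\rceil\})$ is an active candidate, and $b_p\notin B_\alpha$.
\end{proof}

The next computation is the one behind multiplicative hashing \cite{DHKP}.

\begin{prop}\label{prob}
Let $j\ge1$ and let $\alpha$ be uniformly distributed in a residue class modulo $3^j$ inside $1+3\Z_3$. A candidate $(p,p',l)$ of level $k\ge5(j-1)$ is active with probability exactly $3^{m_l-m_k}$.
\end{prop}

\begin{proof}
By \eqref{theta}, the $3$-adic valuation $e$ of $\theta_{p,p'}$ is at most $k-1$. The product $\alpha\theta_{p,p'}$ is uniformly distributed in a class modulo $3^{j+e}$, and $j+e\le6k/5<\sigma k/2\le m_l$. This class has $3^{m_k-j-e}$ elements in $[0,3^{m_k})$, of which $3^{m_l-j-e}$ lie in $[0,3^{m_l})$.
\end{proof}

\subsection{Proof of Theorem \ref{alt}}
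First take $\alpha$ uniformly in $1+3\Z_3$, so that Proposition \ref{prob} applies with $j=1$ to every candidate. Fix $p\in\Rr_k$. It is the first entry of at most $3^k$ candidates of kind i).

For a candidate of kind ii) we have $3^{m_l+1}\le2\cdot3^{k+l}$, so $\sigma l<k+l$ and $l<k/\sqrt2$. Given $l$, there are at most $3^l$ choices for $r$ and $O(3^{k+l-m_l})$ choices for the nonzero multiple $\tilde p\tilde r-\tilde p'\tilde r'$. These choices determine $p'r'$, and hence its larger prime factor $p'$. The expected number of active candidates with first entry $p$ is therefore
$$\ll3^{k-\sigma k/2}+\sum_{l<k/\sqrt2}3^{k+2l-m_k}\ll3^{-k/5}+3^{-s_k}\ll k^{-3/2}.$$
Let $Z_k(\alpha)$ be the number of active candidates of level $k$, which depends only on $\alpha\bmod3^{m_k}$. We have shown that
$$F(\alpha)=\sum_{k\ge2}\frac{Z_k(\alpha)}{|\Rr_k|}$$
has finite mean $\E F$.

We now fix $\alpha$ by the method of conditional expectations, which goes back to Erd\H os and Selfridge \cite{ES}. Start with $\alpha\equiv1\pmod3$. For $j=2,3,\dots$, lift the class already chosen to the class modulo $3^j$ on which $F$ has the least mean, taking the least residue in case of a tie. By Proposition \ref{prob}, the levels $k\ge5(j-1)$ contribute equally to all three lifts. So the choice requires only a finite enumeration, with $3^{O(j)}$ operations.

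The means never increase, and each partial sum of $F$ is constant on the chosen class once $j$ is large. Hence the limit $\alpha$ satisfies $F(\alpha)\le\E F<\infty$, and so $Z_k(\alpha)=o(|\Rr_k|)$.

Let $B=B_\alpha$, which is a Sidon sequence by Proposition \ref{sidonB}. If $k$ is large and $X_{k+1}\le x<X_{k+2}$, then
$$3^k/k\ll|\Rr_k|-Z_k(\alpha)\le B(x)\le3^{k+1},\qquad 3^{\sigma k}\le x\ll k^43^{\sigma k}.$$
Since $1+4/\sigma<3$, the stated bounds follow. Finally, the terms up to $x$ depend only on $\alpha$ modulo a power of $3$ not exceeding $x$, so they can be listed in $x^{O(1)}$ operations. \qed

\begin{thebibliography}{99}

\bibitem{AKS} M. Ajtai, J. Koml\'os and E. Szemer\'edi, \emph{A dense infinite Sidon sequence}, European J. Combin. 2 (1981), 1--11.

\bibitem{BR} A. Bailleul and R. Riblet, \emph{Sidon sets in primes}, arXiv:2612.29225.

\bibitem{Ci} J. Cilleruelo, \emph{Infinite Sidon sequences}, Adv. Math. 255 (2014), 474--486. Numbering and comparisons refer to arXiv:1209.0326.

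\bibitem{DHKP} M. Dietzfelbinger, T. Hagerup, J. Katajainen and M. Penttonen, \emph{A reliable randomized algorithm for the closest-pair problem}, J. Algorithms 25 (1997), 19--51.

\bibitem{El} P. Elias, \emph{Universal codeword sets and representations of the integers}, IEEE Trans. Inform. Theory 21 (1975), 194--203.

\bibitem{ES} P. Erd\H os and J. L. Selfridge, \emph{On a combinatorial game}, J. Combin. Theory Ser. A 14 (1973), 298--301.

\bibitem{GG} J. von zur Gathen and J. Gerhard, \emph{Modern Computer Algebra}, 3rd ed., Cambridge University Press, 2013.

\bibitem{Ma} J. P. Maldonado L\'opez, \emph{A remark on Ruzsa's construction of an infinite Sidon set}, arXiv:1103.5732; see also Rev. Colombiana Mat. 45 (2011), 113--127.

\bibitem{Pi} C. Pilatte, \emph{A solution to the Erd\H os--S\'ark\"ozy--S\'os problem on asymptotic Sidon bases of order 3}, arXiv:2303.09659.

\bibitem{Ru} I. Z. Ruzsa, \emph{An infinite Sidon sequence}, J. Number Theory 68 (1998), 63--71.

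\end{thebibliography}

\end{document}
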